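\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mon}{\triangleright}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The monotone central limit theorem]{A short proof of the general
central limit theorem for monotone convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of J.-C. Wang says that a nondegenerate law lies in the strict
domain of attraction of the arc-sine law for monotone convolution exactly
when it has mean zero and a slowly varying truncated variance. We give a
short, self-contained proof, which also determines the norming constants.
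The necessity of the condition comes from the fact that a map commutes with
its iterates. After rescaling, this identity turns into Julia's functional
equation, which is solved by evaluating it at one point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cp$ be the open upper half-plane, and let $F:\Cp\to\Cp$ be the
reciprocal of the Cauchy transform of a probability measure $\mu$ on $\R$.
The subject of this paper is the question of when the rescaled iterates
$B_n^{-1}F^{\circ n}(B_nz)$ converge to $\sqrt{z^2-2}$.

This is the central limit problem of monotone probability. Indeed,
$F^{\circ n}$ corresponds to the $n$-th power of $\mu$ under the monotone
convolution $\mon$, and $\sqrt{z^2-2}$ corresponds to the standard arc-sine
law $\gamma$. Muraki \cite{Muraki} proved the central limit theorem (CLT) for
bounded variables by computing moments. The complete answer is due to Wang
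\cite[Theorem 3.1]{Wang}: suitable constants $B_n$ exist if and only if $\mu$
is centered and its truncated variance varies slowly. The same condition
governs the classical CLT \cite{Feller} and the free CLT \cite{Pata}. Wang
applied his theorem to free L\'evy processes and to the ergodic theory of
inner functions.

We know of two earlier routes to this result. The proof in \cite{Wang}
estimates the Nevanlinna integral of $F$ along an orbit. It imports Pata's
comparison of $\mu$ with the Nevanlinna measure \cite{Pata}, several results
of Karamata's theory, and, for the necessity, the theorem from \cite{WangJFA}
that $B_n$ must vary regularly. Alternatively, one can combine the classical
CLT with the theorem of Anshelevich and Williams \cite{AW}, who used the
Chernoff product formula to show that monotone and classical limit theorems
for identically distributed arrays are equivalent. Their converse relies on
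the tightness of all the intermediate convolution powers. Soong and Hasebe
\cite{SH} recently pointed out a gap in that step and gave a proof of it by
applying the Schwarz--Pick lemma along the orbit. On both routes, necessity
requires control of all the iterates $F^{\circ j}$, $j\le n$, at the scale
$B_n$.

The proof given here needs no such control for necessity, and it uses none of
these results. We show that both sides of Wang's equivalence amount to one
property of the displacement $F(z)-z$: seen from far away, and up to a
positive factor, it looks like $-1/z$. The main step is to deduce this
property from the CLT. If $\psi$ is a limit of normalized displacements and
$h$ is a limit of rescaled iterates, then the identity
$F^{\circ n}\circ F=F\circ F^{\circ n}$ gives $h'\psi=\psi\circ h$. Since $h$
is known, this determines $\psi$. Apart from elementary complex analysis, the
tools are the continuity theorem for Cauchy transforms and the convergence of
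types.

Several ingredients are borrowed. The relation $h'\psi=\psi\circ h$ is
Julia's equation, which is classical in iteration theory (see \cite{AB}),
although we have not seen it used to prove the converse of a monotone limit
theorem. Commutation of a map with its compositional roots is used for another
purpose in \cite[Section 5]{SH}. Our intermediate condition is a normalized
form of the convergence of generators in \cite{AW}. For sufficiency we keep
Wang's idea of squaring the orbit \cite{Wang} (see also \cite{ASW}). Finally,
the estimates on truncated moments are of a standard kind
\cite{Feller,Pata}, and we include their short proofs.

Section 2 contains the preliminaries, Section 3 the statements, and Section 4
the proofs.

\section{Setting and Basic Properties}

\subsection{Monotone convolution}

For a Borel probability measure $\nu$ on $\R$, put
\[
G_\nu(z)=\int\frac{d\nu(t)}{z-t},\qquad F_\nu(z)=\frac1{G_\nu(z)},
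\qquad z\in\Cp .
\]
Monotone convolution is characterized by
$F_{\nu\mon\rho}=F_\nu\circ F_\rho$ (see \cite{Franz}), so that
$F_{\nu^{\mon n}}=F_\nu^{\circ n}$. The dilation $D_b\nu$ is the image of
$\nu$ under $t\mapsto bt$, where $b>0$, and $F_{D_b\nu}(z)=bF_\nu(z/b)$. The
arc-sine law $\gamma$ has density $\pi^{-1}(2-t^2)^{-1/2}$ on
$(-\sqrt2,\sqrt2)$, and $F_\gamma(z)=\sqrt{z^2-2}$, the root being taken in
$\Cp$.

Weak convergence is written $\Rightarrow$. Convergence of analytic functions
means locally uniform convergence on $\Cp$. We use two standard facts about
probability measures $\nu_n,\nu$.

\begin{enumerate}
\item[(\textbf{F1})] (Continuity theorem; see \cite{GH} and
\cite[Lemma 2.2]{SH}.) One has $\nu_n\Rightarrow\nu$ if and only if
$F_{\nu_n}\to F_\nu$. For this it is enough that $F_{\nu_n}$ converge to
$F_\nu$ pointwise on a set with an accumulation point in $\Cp$.
\item[(\textbf{F2})] (Convergence of types; see
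\cite[Section VIII.2]{Feller}.) If $D_{1/b_n}\nu_n\Rightarrow\gamma$ and
$D_{1/c_n}\nu_n\Rightarrow\gamma$, then $b_n/c_n\to1$.
\end{enumerate}

From now on $\mu$ is a \emph{nondegenerate} probability measure, that is, not
a point mass. We write $G=G_\mu$, $F=F_\mu$ and $\varphi(z)=F(z)-z$. The
Cauchy--Schwarz inequality, which is strict here, gives
\[
|G(z)|^2<\int\frac{d\mu(t)}{|z-t|^2}=\frac{-\Im G(z)}{\Im z}.
\]
Thus $\Im F(z)>\Im z$, and $\varphi$ maps $\Cp$ into $\Cp$. For $x>0$ we
separate the size of the displacement at scale $x$ from its shape by setting
\[
\eps(x)=\frac{|\varphi(ix)|}{x}>0,\qquad
\psi_x(z)=\frac{\varphi(xz)}{|\varphi(ix)|}.
\]
Then $\psi_x$ maps $\Cp$ into $\Cp$, $|\psi_x(i)|=1$, and
\begin{equation}\label{eq:step}
F_{D_{1/x}\mu}(z)=x^{-1}F(xz)=z+\eps(x)\psi_x(z).
\end{equation}
Since $D_{1/x}\mu\Rightarrow\delta_0$ as $x\to\infty$, (\textbf{F1}) gives
\begin{equation}\label{eq:small}
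x^{-1}F(xz)\to z\quad\text{and}\quad\eps(x)\to0\qquad(x\to\infty).
\end{equation}

\subsection{Functions of slow variation}

The truncated variance of $\mu$ and its smoothed version are
\[
H(x)=\int_{|t|\le x}t^2\,d\mu(t),\qquad
L(x)=\int\frac{t^2x^2}{t^2+x^2}\,d\mu(t).
\]
Both are positive for large $x$. One says that $H$ is \emph{slowly varying}
if $H(cx)\sim H(x)$ as $x\to\infty$ for every $c>0$. As $H$ is
non-decreasing, it suffices to check this for $c=2$.

\begin{lem}\label{lem:real}
\textup{(a)} If $H$ is slowly varying, then $\int|t|\,d\mu(t)<\infty$ and
\[
R(x):=\frac1x\int_{|t|\le x}|t|^3\,d\mu(t)+x\int_{|t|>x}|t|\,d\mu(t)
=o(H(x))\qquad(x\to\infty).
\]
\textup{(b)} If $L(2x)\sim L(x)$ as $x\to\infty$, then $H$ is slowly varying.
\end{lem}

\begin{proof}
(a) Let $0<\delta<1/2$. The first term of $R(x)$ is at most
$\delta H(x)+H(x)-H(\delta x)=(\delta+o(1))H(x)$. If $x$ is large, then
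$H(2y)\le(1+\delta)H(y)$ for all $y\ge x$, so the second term is at most
\[
\sum_{k\ge0}2^{-k}\bigl[H(2^{k+1}x)-H(2^kx)\bigr]
\le\delta H(x)\sum_{k\ge0}(3/4)^k=4\delta H(x).
\]
This proves both claims, since $\delta$ is arbitrary.

(b) We have $H(x)\sim L(x)$, and hence $H(2x)\sim H(x)$, because
\begin{align*}
|H(x)-L(x)|&\le\int\frac{t^2}{t^2+x^2}\,\min(t^2,x^2)\,d\mu(t)\\
&\le\int\frac{t^2}{t^2+x^2}\cdot\frac{5t^2x^2}{t^2+4x^2}\,d\mu(t)
=\frac53\bigl[L(2x)-L(x)\bigr].\qedhere
\end{align*}
\end{proof}

\section{Main Results}

The equivalence of (1) and (2) below is Wang's theorem. Condition (3) is the
link through which we prove it.

\begin{thm}[General monotone CLT]\label{thm:main}
For a nondegenerate probability measure $\mu$ on $\R$, the following are
equivalent.
\begin{enumerate}
\item There are constants $B_n>0$ such that
$D_{1/B_n}\mu^{\mon n}\Rightarrow\gamma$.
\item The function $H$ is slowly varying and $\mu$ has mean zero.
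\item $\psi_x(z)\to-1/z$ locally uniformly on $\Cp$ as $x\to\infty$.
\end{enumerate}
\end{thm}

The proof also identifies the norming constants, and so it covers the case of
finite variance \cite[Theorem 3.4]{Wang}.

\begin{cor}\label{cor:norming}
Under these conditions, a positive sequence $B_n$ satisfies
$D_{1/B_n}\mu^{\mon n}\Rightarrow\gamma$ if and only if
\begin{equation}\label{eq:norming}
B_n\to\infty\quad\text{and}\quad nH(B_n)/B_n^2\to1 .
\end{equation}
Consequently, for any nondegenerate $\mu$ and any $b>0$, one has
$D_{1/\sqrt{nb}}\,\mu^{\mon n}\Rightarrow\gamma$ if and only if $\mu$ has
mean zero and variance $b$.
\end{cor}

The simplest case shows what condition (3) means.

\begin{example}
For $\mu=(\delta_{-1}+\delta_1)/2$ we have $F(z)=z-1/z$. Hence
$\eps(x)=x^{-2}$, and $\psi_x(z)=-1/z$ for every $x$. With $x=\sqrt n$, the
map \eqref{eq:step} is an Euler step of length $1/n$ for the equation
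$\dot z=-1/z$, whose flow at time one is $\sqrt{z^2-2}$. Condition (3) asks
that $F$ behave like this example at large scales, with $\eps(x)$ as the step
length.
\end{example}

\section{The Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Given a positive sequence $B_n$, we write $\mu_n=D_{1/B_n}\mu^{\mon n}$. We
first show that (1) and (3) are equivalent.

\begin{proof}[Proof that \textup{(1)} implies \textup{(3)}]
We begin by checking that
\begin{equation}\label{eq:B}
B_n\to\infty\quad\text{and}\quad B_{n+1}/B_n\to1 .
\end{equation}
The points $w_n=F^{\circ n}(i)$ satisfy
$\Im w_{n+1}-\Im w_n=\Im\varphi(w_n)>0$. A bounded subsequence of them would
lie in a compact subset of $\Cp$, where $\Im\varphi$ has a positive lower
bound. This would force $\Im w_n\to\infty$, which is absurd. So
$w_n\to\infty$, and
\[
\frac{\mu_n([-1,1])}{1+B_n^2}\le\int\frac{d\mu^{\mon n}(t)}{1+t^2}
=-\Im\frac1{w_n}\to0 .
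\]
As $\mu_n([-1,1])\to1/2$, we get $B_n\to\infty$. Now \eqref{eq:small} and
(\textbf{F1}) give
$D_{1/B_n}\mu^{\mon(n+1)}=(D_{1/B_n}\mu)\mon\mu_n\Rightarrow\gamma$, and
(\textbf{F2}) completes the proof of \eqref{eq:B}.

The maps $\psi_x$ take values in $\Cp$ and satisfy $|\psi_x(i)|=1$. By
Montel's theorem, every sequence of them has a subsequence converging to an
analytic function $\psi$ with $\Im\psi\ge0$ and $|\psi(i)|=1$. It is
therefore enough to assume that $x_k\to\infty$ and $\psi_{x_k}\to\psi$, and
to show that $\psi(z)=-1/z$.

Fix $s>0$, and let $n_k$ be the first $n$ with $B_n\ge sx_k$. By
\eqref{eq:B}, $n_k\to\infty$ and $B_{n_k}/x_k\to s$. Hence
$D_{1/x_k}\mu^{\mon n_k}\Rightarrow D_s\gamma$, that is,
\[
h_k(z):=x_k^{-1}F^{\circ n_k}(x_kz)\to h(z):=\sqrt{z^2-2s^2}.
\]
The map $h_k$ is an iterate of the map \eqref{eq:step} with $x=x_k$, so the
two commute. With $\eps_k=\eps(x_k)$, this says that
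\[
\frac{h_k\bigl(z+\eps_k\psi_{x_k}(z)\bigr)-h_k(z)}{\eps_k}
=\psi_{x_k}\bigl(h_k(z)\bigr).
\]
Since $\eps_k\to0$ and $h_k'\to h'$ locally uniformly, we obtain in the limit
\[
h'(z)\psi(z)=\psi(h(z)),\qquad z\in\Cp .
\]
Take $z=i$. With $c=\sqrt{1+2s^2}$ we have $h(i)=ic$ and $h'(i)=1/c$, so
$c\,\psi(ic)=\psi(i)$. As $s$ varies, $c$ runs through $(1,\infty)$. By the
identity theorem, $z\psi(z)$ is a constant $\kappa$, and $|\kappa|=1$.
Finally, $\Im(\kappa/z)\ge0$ on all of $\Cp$ forces $\kappa=-1$.
\end{proof}

\begin{proof}[Proof that \textup{(3)} implies \textup{(1)}]
The function $\eps(x)$ is continuous and positive and tends to zero. By the
intermediate value theorem there is a positive sequence with
\begin{equation}\label{eq:choice}
B_n\to\infty\quad\text{and}\quad n\eps(B_n)\to1 .
\end{equation}
Take any such sequence and put $u_n=\eps(B_n)\psi_{B_n}$. By (3),
$nu_n(z)\to-1/z$.

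Fix $y\ge3$ and let $\Delta$ be the closed disc with center $iy$ and radius
$1$. Since $|1/z|\le1/2$ on $\Delta$, we have $|u_n|\le1/n$ on $\Delta$ for
large $n$. For such $n$, the orbit $z_0=iy$, $z_{j+1}=z_j+u_n(z_j)$ satisfies
$|z_j-iy|\le j/n$ for $0\le j\le n$, by induction. By \eqref{eq:step}, it
ends at $z_n=F_{\mu_n}(iy)$. Summing the identities
$z_{j+1}^2-z_j^2=2z_ju_n(z_j)+u_n(z_j)^2$ over $0\le j<n$ gives
\[
\bigl|F_{\mu_n}(iy)^2+y^2+2\bigr|
\le2\max_{z\in\Delta}|nzu_n(z)+1|+\frac1n\to0 .
\]
As $F_{\mu_n}(iy)\in\Cp$, it follows that
$F_{\mu_n}(iy)\to i\sqrt{y^2+2}=F_\gamma(iy)$ for every $y\ge3$. By
(\textbf{F1}), $\mu_n\Rightarrow\gamma$.
\end{proof}

The equivalence of (2) and (3) involves no iteration. We express (3) through
a transform that is linear in $\mu$, namely
\[
K(w)=w^2\bigl(wG(w)-1\bigr)=\int\frac{tw^2}{w-t}\,d\mu(t),\qquad w\in\Cp .
\]
We have $-w\varphi(w)=K(w)F(w)/w$. By \eqref{eq:small}, the factor $F(w)/w$
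tends to $1$ when $w=xz$ and $x\to\infty$, locally uniformly in $z$. Hence
$\eps(x)\sim|K(ix)|/x^2$, and (3) is equivalent to
\begin{equation}\label{eq:K}
\frac{K(xz)}{|K(ix)|}\to1\quad\text{locally uniformly on }\Cp
\qquad(x\to\infty).
\end{equation}

\begin{proof}[Proof that \textup{(2)} implies \textup{(3)}]
As the mean is zero, we may subtract $tw$ from the integrand of $K(w)$, which
then becomes $t^2w/(w-t)$. Therefore
\[
K(w)-H(x)=\int_{|t|\le x}\frac{t^3}{w-t}\,d\mu(t)
+\int_{|t|>x}\frac{t^2w}{w-t}\,d\mu(t).
\]
For $w=xz$ and real $t$ we have $|w-t|\ge x\,\Im z$ and
$|w-t|\ge|t|\,\Im z/|z|$. Use the first bound in the first integral and the
second bound in the second. This gives
\[
|K(xz)-H(x)|\le\frac{1+|z|^2}{\Im z}\,R(x).
\]
By Lemma \ref{lem:real}(a), $K(xz)/H(x)\to1$ locally uniformly. In particular
$|K(ix)|\sim H(x)$, and \eqref{eq:K} follows.
\end{proof}

\begin{proof}[Proof that \textup{(3)} implies \textup{(2)}]
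On the imaginary axis,
\[
K(ix)=\int\frac{tx^2}{t-ix}\,d\mu(t),\qquad\Re K(ix)=L(x).
\]
Taking real parts in \eqref{eq:K} at $z=i$ and at $z=2i$ gives
$L(x)\sim|K(ix)|\sim L(2x)$. By Lemma \ref{lem:real}, $H$ is slowly varying
and $\mu$ has a finite mean $m$. Dominated convergence now yields
$K(ix)/x\to im$. If $m\ne0$, then $K(ix)/|K(ix)|\to\pm i$, contrary to
\eqref{eq:K}. So $m=0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:norming}}

We have seen that $\eps(x)\sim|K(ix)|/x^2\sim H(x)/x^2$, so
\eqref{eq:norming} is the same as \eqref{eq:choice}. Hence sequences
satisfying \eqref{eq:norming} exist, and each of them gives
$\mu_n\Rightarrow\gamma$. By (\textbf{F2}), any other sequence giving
$\mu_n\Rightarrow\gamma$ is asymptotic to one of these. It then satisfies
\eqref{eq:norming} too, because $H$ is monotone and slowly varying.

For $B_n=\sqrt{nb}$, condition \eqref{eq:norming} says that $H(x)\to b$ as
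$x\to\infty$, which in turn makes $H$ slowly varying. The last assertion thus
follows from the first one and Theorem \ref{thm:main}.\qed

\end{document}
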